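# Staircasing for the discrete Perona–Malik functional in every dimension, with BV data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picenni described the minima and the minimizers of the one-dimensional discrete Perona–Malik functional. We obtain the sharp asymptotics of the minima in every dimension and for every datum of bounded variation. In the same generality, blow-ups of minimizers are close to explicit planar staircases outside a set of centres of vanishing measure. In dimension at least two, exceptional centres exist even for polynomial data. For the nearest-neighbour scheme and $W^{1,p}$ data, $p>1$, we also prove anisotropic strict convergence and varifold convergence.

## 1. Introduction

### 1.1 The problem

Let $d\ge1$, $Q=(0,1)^d$, $\beta>0$, $h=1/n$ and $\Lambda=\{0,\dots,n-1\}^d$. We identify $u:\Lambda\to\mathbb R$ with the function equal to $u(k)$ on the cell $h(k+[0,1)^d)$, and we put $\Delta_iu(k)=u(k+e_i)-u(k)$.

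We treat the two standard discretizations of the Perona–Malik energy. Each is given by a family $\mathcal T$ of stencils:

* **(A)** $\mathcal T=\{\{0,e_1\},\dots,\{0,e_d\}\}$, the nearest-neighbour scheme;
* **(B)** $\mathcal T=\{\{0,e_1,\dots,e_d\}\}$, the forward-difference version of $\int\log(1+|\nabla u|^2)$.

With $|\Delta_Tu|^2=\sum_{e_i\in T}|\Delta_iu|^2$, set
$$PM_n(u)=h^d\sum_{T\in\mathcal T}\ \sum_{k:\,k+T\subset\Lambda}\log\big(1+n^2|\Delta_Tu(k)|^2\big).$$
For $f\in L^1(Q)$, let $f_n$ be the function of cell averages of $f$, and define
$$M_n(f)=\min_u\Big\{PM_n(u)+\beta\int_Q(u-f_n)^2\Big\}.\tag{1}$$
If $f\in L^2$, the usual problem, with fidelity term $\beta\int(u-f)^2$, has the same minimizers. Its minimum is
$$m_n(f)=M_n(f)+\beta\|f-f_n\|_2^2 .$$
The microscopic scale and the blow-ups of a sequence $u_n$ are
$$\omega=\Big(\frac{\log n}{n}\Big)^{1/3},\qquad w_{n,x}(y)=\frac{u_n(x+\omega y)-f(x)}{\omega}.$$

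### 1.2 Previous results

For $d=1$ the two schemes coincide, and Picenni [P] proved three theorems.

1. If $f\in H^1$, then $m_n(f)/\omega^2\to\beta^{1/3}\int|f'|^{2/3}$.
2. If $f\in C^1$, blow-ups of minimizers at grid points $x_n\to x\in(0,1)$ converge locally strictly, up to subsequences, to staircases.
3. If $f\in BV$, minimizers converge to $f$ strictly, and their graphs converge as varifolds.

Gobbino and Picenni [GP1, GP2] developed the one-dimensional theory for a second-order regularization. For that model, [GP1, Open problems 2 and 5] ask about less regular data and higher dimensions, and the thesis [P2] contains partial higher-dimensional results.

The more recent paper [GP3] identifies an obstacle. The one-dimensional proofs classify the entire local minimizers of a limit functional. For $d\ge2$, the isotropic limit functional has entire local minimizers that are not staircases.

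I know of no earlier version of 1–3 for the discrete functional with $d\ge2$, nor of 1–2 for general $BV$ data with $d=1$.

### 1.3 New results

Define
$$\varphi_T(\xi)=\max_{z\in T}\xi\cdot z-\min_{z\in T}\xi\cdot z,\qquad \varphi=\sum_{T\in\mathcal T}\varphi_T,\qquad V_\xi=\big(\varphi(\xi)/\beta\big)^{1/3}.$$
In case (A), $\varphi(\xi)=|\xi|_1$. In case (B), $\varphi(\xi)=\max_i\xi_i^++\max_i\xi_i^-$.

For $f\in BV(Q)$ write $Df=\nabla f\,dx+D^sf$ and $V(x)=V_{\nabla f(x)}$.

**Theorem 1 (minima).** For both schemes, every $d\ge1$ and every $f\in BV(Q)$,
$$\lim_{n\to\infty}\frac{M_n(f)}{\omega^2}=\beta^{1/3}\int_Q\varphi(\nabla f)^{2/3}\,dx=\beta\int_QV^2\,dx .$$
The same holds for $m_n(f)$ if $f\in BV\cap L^4$ or $f\in H^1$. In particular it holds for every $f\in BV$ when $d=1$.

Thus neither the jump part nor the Cantor part of $Df$ contributes.

For $m_n$ with $d\ge2$, some assumption beyond $BV\cap L^2$ is needed. If $f=|x|^{-a}$ with $\frac d2-\frac13<a<\frac d2$, the corner cell alone gives $\|f-f_n\|_2^2\ge ch^{d-2a}\gg\omega^2$.

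For $\xi\ne0$ and $\tau\in\mathbb R$, define the planar staircase
$$S_{\xi,\tau}(y)=\tau+2V_\xi\Big\lfloor\frac{\xi\cdot y-\tau+V_\xi}{2V_\xi}\Big\rfloor .$$
This is the point of $\tau+2V_\xi\mathbb Z$ nearest to $\xi\cdot y$. Put $S_{0,\tau}=0$. For $d=1$ these are the oblique translations of the canonical staircase in [P].

**Theorem 2 (staircasing).** Consider either scheme, $d\ge1$ and $f\in BV(Q)$. Let $u_n$ have energy $M_n(f)+o(\omega^2)$ in (1), and put $g_n=(u_n-f_n)/\omega$.

(a) For every continuous $\Phi:\overline Q\times\mathbb R\to\mathbb R$ with $|\Phi(x,s)|\le C(1+s^2)$,
$$\int_Q\Phi(x,g_n(x))\,dx\to\int_Q\frac12\int_{-1}^1\Phi(x,tV(x))\,dt\,dx .$$

(b) For all $R,\varepsilon>0$,
$$\Big|\Big\{x:\ B_{\omega R}(x)\subset Q,\ \ \|w_{n,x}-S_{\nabla f(x),g_n(x)}\|_{L^1(B_R)}>\varepsilon\Big\}\Big|\to0 .$$

So the blow-up at a random centre is asymptotically a staircase with uniformly distributed phase. For fixed $\xi$, the family $\{S_{\xi,\tau}\}_\tau$ is compact in $L^1_{loc}$. Hence (b) implies:

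$(\ast)$ *Every subsequence has a further subsequence along which, for a.e. $x$, the sequence $w_{n,x}$ is relatively compact in $L^1_{loc}(\mathbb R^d)$ and all its limit points are staircases $S_{\nabla f(x),\tau}$.*

**Theorem 3 (strict and varifold convergence).** Consider scheme (A), $d\ge1$ and $f\in W^{1,p}(Q)$ with $p>1$. Let $u_n$ be minimizers.

(a) $u_n\to f$ in $L^1$, and $|D_iu_n|(Q)\to\int_Q|\partial_if|$ for each $i$.

(b) Let $\Gamma_n$ be the boundary in $Q\times\mathbb R$ of the subgraph of $u_n$, with inner normal $\mathbf n$. For every bounded continuous $\Phi$,
$$\int_{\Gamma_n}\Phi(x,s,\mathbf n)\,d\mathcal H^d\to\int_Q\Big[\Phi(x,f,-e_{d+1})+\sum_{i=1}^d\sum_{\pm}(\partial_if)^\pm\,\Phi(x,f,\pm e_i)\Big]dx .$$

(c) The subsequence in $(\ast)$ can be chosen so that the following holds for a.e. $x$. Whenever $w_{n_j,x}\to S$ in $L^1_{loc}$, also $|D_iw_{n_j,x}|\overset*\rightharpoonup|D_iS|$ locally, for each $i$.

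When $d=1$, part (c) holds for every $f\in BV$.

In one dimension, [P] covers every interior centre when $f\in C^1$. This is impossible in higher dimensions.

**Theorem 4 (exceptional centres).** Consider either scheme, $d\ge2$ and $f\in C^1(\overline Q)$. Let $B\subset Q$ be a closed ball on which $\nabla f\neq0$. Suppose that $\nabla f/V$ is not curl-free, as a distribution, in the interior of $B$.

Then for any grid functions $u_n$ there are $n_j\to\infty$ and $x_j\to x$ in $B$ such that no subsequence of $w_{n_j,x_j}$ converges in $L^1_{loc}$ to a staircase $S_{\nabla f(x),\tau}$. For $f(x)=x_1x_2$ this applies to every closed ball in $Q$.

I do not prove Theorem 3 for scheme (B), or for general $BV$ data, when $d\ge2$.

### 1.4 Method

We do not classify local minimizers. Instead we pass to the limit in the statistics of $g_n$ and of its jumps. The limits satisfy a linear balance law, and minimizing the energy under this law has a unique solution. Theorem 3 also needs a bound on large jumps, which the energy alone does not give. We obtain it from random competitors.

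Several ingredients have precedents.

* Young measures were used for microstructures of this kind in [AM].
* The test function in Lemma 6 plays the role of a calibration, as in [ABD, GP3].
* Random rounding is the dithered quantization of signal processing [GS].
* Averaging over coarse lattices is familiar from finite-difference approximations of free discontinuity problems [G].

Standard facts on $BV$ functions are taken from [AFP].

## 2. Preliminaries

Throughout, $n$ is large and constants $C$ do not depend on $n$. We usually omit the index $n$. Put
$$U=u/\omega,\quad F=f_n/\omega,\quad g=U-F,\quad \delta=\frac h\omega=\frac{\omega^2}{\log n},\quad m=\omega h^{d-1}=\frac{h^d}{\delta},\quad \sigma=\frac1{\log n}.$$
The functional in (1), divided by $\omega^2$, is
$$\mathcal E(U)=\mathcal P(U)+\beta\int_Q(U-F)^2,$$
where
$$\mathcal P(U)=m\sum_{T,k}c(|\Delta_TU(k)|),\qquad c(t)=\frac{\log(1+t^2/\delta^2)}{\log n}.$$

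### The cost of an increment

The following properties are elementary.

* $c$ is increasing, and concave on $[\delta,\infty)$.
* $c(t)/t$ is decreasing on $[3\delta,\infty)$.
* $c(s\delta)\ge s^2/(4\log n)$ for $0\le s\le3$.
* If $t_n=n^{a+o(1)}$ with $a>-\frac23$, then $c(t_n)\to\frac43+2a$. In particular $c(\sigma)\to\frac43$, and $c\le C$ on $[0,n^{d+3}]$.

They imply
$$t\le\omega\delta+\sigma c(t)\qquad(0\le t\le\sigma).\tag{2}$$
Indeed, if $t=s\delta\le3\delta$, the inequality $s\le\omega+s^2/\omega$ gives $t\le\omega\delta+4\omega c(t)$. If $3\delta\le t\le\sigma$, then $c(t)/t\ge c(\sigma)/\sigma\ge1/\sigma$.

Call $(T,k)$ a *jump* if $|\Delta_TU(k)|>\sigma$, and *flat* otherwise. If $\mathcal E(U)\le C$, then (2) and $c(\sigma)\ge1$ give
$$m\sum_{\rm flat}|\Delta_TU|\le d\omega+C\sigma\to0,\qquad h^d\,\#\{\text{jumps}\}\le C\delta\to0.\tag{3}$$

### The datum

Let $f\in BV(Q)$. Then $\|F\|_\infty\le n^{d+1}$. The Poincaré inequality on each cell gives
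$$\|f-f_n\|_1\le Ch=o(\omega).\tag{4}$$

For $k,k+e_i\in\Lambda$, let
$$\zeta_{i,k}(x)=\big(1-|nx_i-k_i-1|\big)^+\prod_{j\ne i}1_{[k_j,k_j+1)}(nx_j).$$
Integration by parts on lines parallel to $e_i$ gives $m\Delta_iF(k)=\int\zeta_{i,k}\,dD_if$. Thus
$$m\Delta_iF(k)=h^da_i(k)+b_i(k),\tag{5}$$
where
$$a_i(k)=h^{-d}\int\zeta_{i,k}\,\partial_if\,dx,\qquad b_i(k)=\int\zeta_{i,k}\,dD^s_if .$$
Set $a_i(k)=b_i(k)=0$ if $k+e_i\notin\Lambda$.

We have $\int\zeta_{i,k}=h^d$ and $\sum_k\zeta_{i,k}\le1$. So the map $\partial_if\mapsto a_i$ is a contraction in every $L^p$. By density of continuous functions,
$$a_i\to\partial_if\quad\text{in }L^1(Q).\tag{6}$$
In particular the $a_i$ are equi-integrable. Also, for every $\Lambda'\subset\Lambda$,
$$\sum_{k\in\Lambda'}|b_i(k)|\le|D^sf|\big(\{x\in Q:\operatorname{dist}(x,h\Lambda')\le Ch\}\big).\tag{7}$$

### Random rounding

For $L>0$ and $\theta$ uniform in $[0,1)$, let $q_L(t)$ be the point of $L(\theta+\mathbb Z)$ nearest to $t$, with ties broken upwards. Then:

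* $q_L$ is nondecreasing, and $q_L(t)-t$ is uniform on $[-L/2,L/2]$;
* for $t\le t'$, the integer $(q_L(t')-q_L(t))/L$ is the floor or the ceiling of $(t'-t)/L$, and its mean is $(t'-t)/L$.

## 3. The upper bound

Fix $j\in\mathbb N$ and split $Q$ into $j^d$ congruent half-open cubes $P$. Let $\lambda=\varphi(\nabla f)\,dx+d\cdot|D^sf|$, a measure on $Q$, and put
$$\rho_P=\frac{\lambda(\overline P)}{|P|}+\frac1j,\qquad v_P=(\rho_P/\beta)^{1/3}.$$
Define $U(k)=q_{2v_P}(F(k))$ for $hk\in P$. The expected fidelity term tends to $\sum_P|P|\beta v_P^2/3$.

There are $O(jn^{d-1})$ stencils meeting more than one cube, and each costs at most $Cm$. Their total cost is $O(j\omega)$.

For a stencil inside $P$, the integer $N=\operatorname{osc}_{k+T}U/(2v_P)$ has mean $\operatorname{osc}_{k+T}F/(2v_P)$. Moreover
$$c(|\Delta_TU|)\le N\,c(2\sqrt d\,v_P)=N\big(\tfrac43+o(1)\big).$$
By (5)–(7) and $\varphi\le|\cdot|_1$,
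$$\limsup_n\ m\sum_{\text{stencils in }P}\operatorname{osc}_{k+T}F\le\limsup_n\sum_{hk\in P}\big(h^d\varphi(a(k))+|b(k)|_1\big)\le\lambda(\overline P).$$
Since $\min\mathcal E\le\mathbb E\,\mathcal E(U)$, it follows that
$$\limsup_n\min\mathcal E\le\sum_P|P|\Big(\frac{2\rho_P}{3v_P}+\frac{\beta v_P^2}{3}\Big)=\beta^{1/3}\int_Q\rho_j^{2/3},\qquad \rho_j:=\sum_P\rho_P1_P .$$

By differentiation of measures, $\rho_j\to\varphi(\nabla f)$ a.e. Also $\int\rho_j\le2^d\lambda(Q)+1$, so the functions $\rho_j^{2/3}$ are equi-integrable. Letting $j\to\infty$ gives
$$\limsup_n\min\mathcal E\le\beta\int_QV^2.\tag{8}$$

## 4. The lower bound and its equality case

Take any subsequence and any functions $U=U_n$ for which $\mathcal E(U)$ has a finite limit. Let $\overline{\mathbb R}=[-\infty,\infty]$. On the compact spaces $\overline Q\times\overline{\mathbb R}$ and $\overline Q\times\overline{\mathbb R}^T$, define
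$$\nu_n=(\mathrm{id},g)_\#\,dx,\qquad \mu_n^T=m\sum_{k:\ (T,k)\text{ jump}}\operatorname{Dirac}_{(hk,\ (g(k+z))_{z\in T})}.$$
We write $\|\cdot\|$ for total mass. Since $c(\sigma)\sum_T\|\mu_n^T\|\le\mathcal P(U)$, along a further subsequence
$$\nu_n\overset*\rightharpoonup dx\otimes\nu_x,\qquad \mu_n^T\overset*\rightharpoonup\mu^T=dx\otimes\mu_x^T+\mu^T_{\rm sing}.$$
Here each $\nu_x$ is a probability measure, and the $x$-marginal of $\mu^T_{\rm sing}$ is singular. By lower semicontinuity,
$$\lim_n\mathcal E(U)\ge\frac43\sum_T\|\mu^T_{\rm sing}\|+\int_Q\Big[\frac43\sum_T\|\mu_x^T\|+\beta\int s^2\,d\nu_x\Big]dx.\tag{9}$$
In particular, $\nu_x$ is concentrated on $\mathbb R$ for a.e. $x$.

Call $\Psi\in C^1(\mathbb R)$ *admissible* if $\Psi'$ has compact support. Such a function extends continuously to $\overline{\mathbb R}$.

**Lemma 5 (balance law).** For a.e. $x$, with $\xi=\nabla f(x)$,
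$$\int\big[\Psi(s_z)-\Psi(s_{z'})\big]\,d\mu_x^T=\xi\cdot(z-z')\int\Psi'\,d\nu_x\tag{10}$$
for all $T\in\mathcal T$, all $z,z'\in T$ and all admissible $\Psi$.

*Proof.* It suffices to treat $z=e_i$, $z'=0$. By separability it also suffices to treat one $\Psi$ at a time.

For $\chi\in C_c^1(Q)$, summation by parts gives
$$m\sum_k\chi(hk)\,\Delta_i(\Psi\circ g)(k)=O(mn^dh)=O(\omega).$$
The terms for which $(T,k)$ is a jump converge to $\int\chi\,[\Psi(s_{e_i})-\Psi(s_0)]\,d\mu^T$.

For the flat terms, (5) gives $\Delta_ig=-\delta a_i+\Delta_iU-b_i/m$. If $\varpi$ is a bounded modulus of continuity of $\Psi'$, then
$$\big|m\Delta_i(\Psi\circ g)+h^da_i\Psi'(g)\big|\le\|\Psi'\|_\infty\big(m|\Delta_iU|+|b_i|\big)+h^d|a_i|\,\varpi(\delta|a_i|).$$
After summing over flat stencils, the contribution of $m|\Delta_iU|$ tends to zero by (3). The contribution of the last term tends to zero by equi-integrability. By (3), (6) and the weak\* convergence of $\Psi'(g)$ in $L^\infty$,
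$$\sum_{\rm flat}h^d\chi\,a_i\Psi'(g)\to\int_Q\chi\,\partial_if\int\Psi'\,d\nu_x\,dx .$$
Using (7) for the terms $b_i$, we obtain
$$\Big|\int\chi\,[\Psi(s_{e_i})-\Psi(s_0)]\,d\mu^T-\int_Q\chi\,\partial_if\int\Psi'\,d\nu_x\,dx\Big|\le\|\Psi'\|_\infty\int|\chi|\,d|D^sf| .$$
The signed measure acting on $\chi$ on the left is therefore singular. Its Lebesgue density vanishes a.e., which is (10). ∎

**Lemma 6 (cell problem).** Let $\xi\in\mathbb R^d$ and $V=V_\xi$. Suppose that a probability measure $\nu$ on $\mathbb R$ and finite nonnegative measures $\mu^T$ on $\overline{\mathbb R}^T$ satisfy (10). Then
$$\frac43\sum_T\|\mu^T\|+\beta\int s^2\,d\nu\ge\beta V^2 .$$
If equality holds and $\xi=0$, then $\nu$ is the Dirac mass at $0$ and all $\mu^T$ vanish. If equality holds and $\xi\ne0$, then:

* $\nu$ is uniform on $[-V,V]$;
* $\mu^T$ is concentrated on $\{-V,V\}^T$, and $\|\mu^T\|=\varphi_T(\xi)/(2V)$.

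*Proof.* The case $\xi=0$ is immediate, so let $\xi\neq0$.

For each $T$ choose $z^+,z^-\in T$ maximizing and minimizing $\xi\cdot z$, with $z^+=z^-$ if $\varphi_T(\xi)=0$. Write $s^\pm=s_{z^\pm}$. Take $\Psi'(s)=(V^2-s^2)^+$, so that $\operatorname{osc}\Psi=\frac43V^3$. Summing (10) over $T$ gives
$$\beta V^3\int(V^2-s^2)^+d\nu=\sum_T\int[\Psi(s^+)-\Psi(s^-)]\,d\mu^T\le\frac43V^3\sum_T\|\mu^T\| .$$
Therefore
$$\frac43\sum_T\|\mu^T\|+\beta\int s^2\,d\nu\ge\beta\int\max(s^2,V^2)\,d\nu\ge\beta V^2 .$$

Suppose equality holds. Then $\nu$ is concentrated on $[-V,V]$, and $\mu^T$-a.e. we have $s^-\le-V$ and $s^+\ge V$. In particular $\mu^T=0$ when $\varphi_T(\xi)=0$.

Let $\varphi_T(\xi)>0$; this holds for at least one $T$. By Fubini's theorem, (10) for all admissible $\Psi$ says that
$$\varphi_T(\xi)\,\nu=\mu^T(\{s^-<t<s^+\})\,dt .$$
The density on the right equals $\|\mu^T\|$ on $(-V,V)$, and it must vanish a.e. outside. Hence $\nu$ is uniform, $\|\mu^T\|=\varphi_T(\xi)/(2V)$, and $s^\pm=\pm V$ almost everywhere.

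Finally, choose an admissible $\Psi\ge0$ whose only zeros in $\overline{\mathbb R}$ are $\pm V$. Then $\int\Psi'd\nu=0$. Applying (10) with $z'=z^-$ gives $\int\Psi(s_z)\,d\mu^T=0$ for every $z\in T$. Thus $s_z\in\{-V,V\}$ almost everywhere. ∎

**Proof of Theorem 1.** Inequality (9) and Lemmas 5 and 6 give the lower bound matching (8).

If $f\in BV\cap L^4$, Hölder's inequality and (4) give
$$\|f-f_n\|_2^2\le\|f-f_n\|_1^{2/3}\|f-f_n\|_4^{4/3}\le Ch^{2/3}=o(\omega^2).$$
If $f\in H^1$, then $\|f-f_n\|_2^2\le Ch^2$. This proves the statement about $m_n$. ∎

**Proof of Theorem 2(a).** Now $\mathcal E(U)\to\beta\int V^2$, so equality holds throughout. Hence, for every subsequential limit:

**(R)** $\mu^T_{\rm sing}=0$, and for a.e. $x$ the measures $\nu_x,\mu_x^T$ are as in the equality case of Lemma 6.

Equality also forces $\int g^2\to\iint s^2\,d\nu_x\,dx$. Together with the convergence of $\nu_n$, this makes $g^2$ equi-integrable, and (a) follows along the subsequence. The limit does not depend on the subsequence, so the whole sequence converges. ∎

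In the proofs of Theorems 2(b) and 3(a) it likewise suffices to argue along a subsequence satisfying (R).

## 5. Proof of Theorem 2(b)

Fix $R$ and a cube $Q'\Subset Q$. Put $X=Q'\times B_R$, $x'=x+\omega y$ and $Q_0=\{V=0\}$. We write $\approx$ when the difference of two functions of $(x,y)$ tends to zero in measure on $X$.

A $BV$ function is approximately differentiable in the $L^1$ sense [AFP, Theorem 3.83]:
$$\int_{B_R}\Big|\frac{f(x+\omega y)-f(x)}\omega-\nabla f(x)\cdot y\Big|\,dy\to0\quad\text{for a.e. }x.\tag{11}$$
With (4), this gives
$$F(x')-F(x)\approx\nabla f(x)\cdot y.\tag{12}$$
The left side is bounded in $L^1(X)$, by (4) and the translation estimate for $BV$ functions. Hence $t_n(x,y):=U(x')-U(x)$ is also bounded in $L^1(X)$.

**Step 1: the size of $g$.** By (R), $g\to0$ in measure on $Q_0$, and
$$\lim_{\eta\downarrow0}\limsup_n\big|\{x\notin Q_0:|g(x)|\ge V(x)-\eta\}\big|=0.$$
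To see this, restrict to compact sets on which $V$ is continuous, using Lusin's theorem. Then apply the convergence of $\nu_n$ to closed sets.

Continuity of translations gives $V(x')\approx V(x)$ and $1_{Q_0}(x')\approx1_{Q_0}(x)$. So $g(x')1_{Q_0}(x)\approx0$, and
$$\lim_{\eta\downarrow0}\limsup_n\big|\{(x,y)\in X:\ x\notin Q_0,\ |g(x')|\ge V(x)-\eta\}\big|=0.\tag{13}$$

**Step 2: increments of $U$ are almost multiples of $2V$.** Put $\langle t\rangle_v=\operatorname{dist}(t,2v\mathbb Z)$. This function is even, subadditive and at most $\min(|t|,v)$. We claim that
$$\langle t_n(x,y)\rangle_{V(x)}\to0\quad\text{in measure on }(Q'\setminus Q_0)\times B_R.\tag{14}$$

Let $K\subset Q'$ be compact, with $|D^sf|(K)=0$ and $|V-v|\le\varepsilon$ on $K$ for a constant $v>0$.

For fixed $y$, the indices of the cells containing $x$ and $x'$ differ by one of at most $2^d$ vectors, each of length at most $C_R/\delta$. Fix a monotone lattice path for each of these vectors. Subadditivity along the paths and $h^d/\delta=m$ give
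$$\int_{K\times B_R}\langle t_n\rangle_v\le C_R\,m\sum_i\ \sum_{\operatorname{dist}(hk,K)\le C_R\omega}\langle\Delta_iU(k)\rangle_v .$$

Flat stencils contribute $o(1)$ by (3). On jumps we use
$$\langle\Delta_iU\rangle_v\le\langle\Delta_ig\rangle_v+|\Delta_iF|.$$
The terms $|\Delta_iF|$ contribute $o(1)$, by (3), (5)–(7) and $|D^sf|(K)=0$.

Extend $\langle s_{e_i}-s_0\rangle_v$ by the value $v$ where some coordinate is infinite. The extension is bounded and upper semicontinuous. By (R), for a.e. $x\in K$ we have $s_{e_i}-s_0\in\{0,\pm2V(x)\}$ $\mu_x^T$-a.e., so the extension is at most $2\varepsilon$ there. Therefore
$$\limsup_n\int_{K\times B_R}\langle t_n\rangle_v\le C_R\,\varepsilon\sum_T\mu^T\big(K\times\overline{\mathbb R}^T\big).\tag{15}$$

Now fix $\kappa>0$. Up to a set of measure $\varepsilon$, the set $Q'\cap\{V\ge\kappa\}$ is a finite disjoint union of such compact sets $K$, with constants $v\ge\kappa$. On each of them,
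$$\langle t\rangle_{V(x)}\le\langle t\rangle_v+\varepsilon(1+|t|/\kappa).$$
Sum (15) over these sets and use the $L^1$ bound on $t_n$. The integral of $\langle t_n\rangle_{V(x)}$ over $(\bigcup K)\times B_R$ then has upper limit at most $C_{R,\kappa}\,\varepsilon$. Letting $\varepsilon\to0$ and then $\kappa\to0$ proves (14).

**Step 3: conclusion.** Consider
$$Y:=U(x')-F(x)=g(x)+t_n=g(x')+F(x')-F(x).$$
Let $x\notin Q_0$. By (12)–(14), outside a set whose measure tends to zero as $n\to\infty$ and then $\eta\to0$,
$$\operatorname{dist}\big(Y,\ g(x)+2V(x)\mathbb Z\big)<\eta/2,\qquad |Y-\nabla f(x)\cdot y|<V(x)-\eta/2 .$$
The point of $g(x)+2V(x)\mathbb Z$ nearest to $Y$ is then at distance less than $V(x)$ from $\nabla f(x)\cdot y$. So it equals $S:=S_{\nabla f(x),g(x)}(y)$.

For $x\in Q_0$ we have $Y\approx0=S$. Thus $Y\approx S$ on $X$, which means
$$r_n:=g(x')+\nabla f(x)\cdot y-S\approx0 .$$
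Since $|r_n|\le|g(x')|+V(x)$, the sequence $r_n$ is bounded in $L^2(X)$. Hence $r_n\to0$ in $L^1(X)$. Finally,
$$w_{n,x}(y)-S=r_n+\frac{(f_n-f)(x')}\omega+\Big[\frac{f(x')-f(x)}\omega-\nabla f(x)\cdot y\Big].$$
The first two terms tend to zero in $L^1(X)$, and the last is controlled by (11). Since $Q'$ is arbitrary, (b) follows. ∎

## 6. Large jumps of minimizers

In this section we use scheme (A), $f\in W^{1,p}(Q)$, and $U$ is a minimizer of $\mathcal E$. Decreasing $p$, we may assume $1<p<4/3$.

Stencils are now edges, and $\Delta W$ denotes the increment of $W$ along an edge. Put
$$N(t)=m\,\#\{\text{edges}:|\Delta U|>t\}.$$

**Proposition 7.** For $t_0\ge6$,
$$\limsup_n\int_{t_0}^\infty N(t)\,dt\le C\,t_0^{\,3-3p}.$$

Here $\Delta_iF=\delta a_i$ and $\|a_i\|_p\le C$. Consequently
$$h^d\sum_{k:\ k,\,k+z\in\Lambda}|F(k+z)-F(k)|^p\le C(\delta|z|)^p\qquad(z\in\mathbb Z^d).\tag{16}$$
Truncation shows that $\|U\|_\infty\le\|F\|_\infty\le n^{d+1}$. Below, constants do not depend on the parameter $J$.

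**Lemma 8 (clipping).** Let $W:\Lambda\to\mathbb R$, $1\le J\le n^{d+2}$ and $A=\{|W-F|>J\}$. Let $N'$ be $m$ times the number of edges that meet $A$ and have $|\Delta W|>6J$. There is a random function $W^J$ with $|W^J-F|\le\min(|W-F|,2J)$ and
$$\mathbb E\,\mathcal P(W^J)\le\mathcal P(W)+\frac CJ|A|^{1-1/p}-\frac{N'}{\log n}.$$
Here $|A|$ is the volume of the corresponding cells.

*Proof.* Let $W^J(k)$ be the projection of $W(k)$ onto the interval of length $3J$ centred at $q_J(F(k))$. This interval contains $[F(k)-J,F(k)+J]$ and is contained in $[F(k)-2J,F(k)+2J]$. The pointwise bound follows, and $W^J=W$ outside $A$.

Call an edge *bad* if it meets $A$ and $q_J(F)$ differs at its endpoints. An edge meeting $A$ is bad with probability at most $|\Delta F|/J$. By Hölder's inequality,
$$\mathbb E\big[m\,\#\{\text{bad edges}\}\big]\le CJ^{-1}|A|^{1-1/p}.$$
Each bad edge costs at most $Cm$, because $|\Delta W^J|\le n^{d+3}$.

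On every other edge meeting $A$, both values are projected onto the same interval. So $|\Delta W^J|\le\min(|\Delta W|,3J)$. If moreover $|\Delta W|>6J$, the cost drops by at least
$$m\big(c(6J)-c(3J)\big)\ge m/\log n.$$
The bad edges counted in $N'$ are absorbed by enlarging $C$. ∎

### Proof of Proposition 7

**Step 1: a volume bound and a rough jump bound.** Let $\alpha(J)=|\{|g|>J\}|$. Comparing $U$ with $U^J$ gives
$$\beta\int(g^2-4J^2)^++\frac{N'}{\log n}\le\frac CJ\,\alpha(J)^{1-1/p}.\tag{17}$$
This holds for all $J\ge1$, since both sides vanish when $J>n^{d+2}$.

The integral is at least $5J^2\alpha(3J)$. So $\gamma(J)=J^{3p}\alpha(J)$ satisfies $\gamma(3J)\le C\gamma(J)^{1-1/p}$ and $\gamma(1)\le1$. Thus $\gamma$ is bounded on the powers of $3$. By monotonicity of $\alpha$,
$$\alpha(J)\le CJ^{-3p}\qquad(J\ge1).\tag{18}$$

An edge with $|\Delta U|>6J$ either meets $\{|g|>J\}$ or has $|\Delta F|>4J$. Hence (16)–(18) give
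$$N(6J)\le C(\log n)J^{2-3p}+C\delta^{p-1}J^{-p}\le C(\log n)J^{-p}\qquad(J\ge1).\tag{19}$$

The remaining steps remove the logarithm for moderate $J$. We will show that
$$N(6J)\le CJ^{2-3p}+8n^{-1/4}\qquad(1\le J\le n^{1/8}).\tag{20}$$
Integrating (20) for $J\le n^{1/8}$, and (19) for $J\ge n^{1/8}$, proves the proposition.

**Step 2: fine rounding.** Let $\eta=n^{-1/6}$, so that $c(\eta)\to1$. Replacing $U$ by $q_\eta(U)$ increases the expected fidelity term by $\beta\eta^2/12$.

Consider an edge with $t=|\Delta U|$, and the expected value of $c$ on it after rounding.

* If $t\ge\eta$, it is at most $c(t)$, by concavity.
* If $3\delta\le t<\eta$, it equals $t\,c(\eta)/\eta\le c(t)$.
* If $t=s\delta<3\delta$, it exceeds $c(t)$ by at most $2s\delta/\eta-s^2/(4\log n)\le4\delta^2\eta^{-2}\log n$.

There are at most $dn^d$ edges. So the expected total increase of $\mathcal E$ is at most $\beta\eta^2/12+4d\omega^2/\eta^2\le n^{-1/4}$. Fix a realization $W=q_\eta(U)$ with
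$$\mathcal E(W)\le\min\mathcal E+n^{-1/4}.\tag{21}$$
Put $G=W-F$. From $|W-U|\le1$ and (18),
$$|\{|G|>t\}|\le Ct^{-3p}\qquad(t>0).\tag{22}$$

Call an edge a *step* if $\Delta W\neq0$. Every step has $|\Delta W|\ge\eta$. If $l\ge1$ and $|t_1|,\dots,|t_l|\ge\eta$, then
$$c\Big(\Big|\sum_jt_j\Big|\Big)\le c\big(\max_j|t_j|\big)+\frac{2\log l}{\log n}\le\sum_jc(|t_j|)-\frac{l-1}2 .\tag{23}$$
The last inequality uses $\log l\le l-1$ and $c(\eta)-2/\log n\ge\frac12$.

**Step 3: random sampling merges nearby steps.** Fix $1\le J\le n^{1/8}$ and let $\ell=\lceil1/(\delta J^2)\rceil$. Then
$$J^{-2}\le\ell\delta\le2J^{-2},\qquad 2\ell\le n.$$
On a coordinate line, call a step $(j,j+1)$ *isolated* if both windows
$$\{j-\ell+1,\dots,j\},\qquad\{j+1,\dots,j+\ell\}$$
lie in $\{0,\dots,n-1\}$ and $W$ is constant on each of them. Otherwise call it *crowded*. Let $N_{\rm cr}$ be $m$ times the total number of crowded steps.

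Split $\{0,\dots,n-1\}$ into consecutive blocks with between $2\ell$ and $4\ell$ elements. Independently for each coordinate $i$ and each block, select one element uniformly at random. Let $\Pi_i(j)$ be the selected element in the block of $j$, and put
$$\Pi(k)=(\Pi_1(k_1),\dots,\Pi_d(k_d)),\qquad W^*=W\circ\Pi .$$
The point $\Pi(k)$ is uniform in the product of blocks containing $k$. Therefore
$$\mathbb E\sum_k\Theta(\Pi(k))=\sum_k\Theta(k)\quad\text{for every }\Theta:\Lambda\to\mathbb R.\tag{24}$$

We claim that
$$\mathbb E\,\mathcal P(W^*)\le\mathcal P(W)-\tfrac18N_{\rm cr}.\tag{25}$$
Fix a direction $i$, and apply (24) in the other $d-1$ coordinates. The expected cost of $W^*$ in direction $i$ equals
$$m\sum_{\text{lines }L\parallel e_i}\mathbb E\sum_{\substack{j<j'\text{ consecutive}\\\text{selected sites}}}c\big(|W_L(j')-W_L(j)|\big),$$
where $W_L$ is the restriction of $W$ to $L$.

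The selected sites cut each line into interior segments and two end segments. The steps in the end segments disappear from the cost. An interior segment with at most one step keeps its cost. By (23), an interior segment with $l\ge2$ steps saves at least $ml/4$. So we save at least $m/4$ for each step that lies in an end segment or shares its segment with another step.

For a crowded step, take a window that violates the definition of being isolated. Each site is selected with probability at most $1/(2\ell)$. So with probability at least $1/2$, this window contains no selected site. In that event, the step lies in an end segment or shares its segment with another step. This proves (25).

**Step 4: the price of sampling.** Write $W^*-F=G\circ\Pi+H$, where $H=F\circ\Pi-F$. The vector $\Pi(k)-k$ has sup-norm at most $4\ell$ and takes each value with probability at most $(2\ell)^{-d}$. By (16),
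$$\mathbb E\int|H|^p\le C(\ell\delta)^p\le CJ^{-2p}.$$
Together with (22) and (24), this gives $\mathbb E\,|\{|W^*-F|>J\}|\le CJ^{-3p}$.

Let $Z=(W^*)^J$, using an independent rounding. Lemma 8, Jensen's inequality and (25) give
$$\mathbb E\,\mathcal P(Z)\le\mathcal P(W)-\tfrac18N_{\rm cr}+CJ^{2-3p}.$$

For the fidelity term, $|Z-F|\le\min(|G\circ\Pi|,2J)+\min(|H|,2J)$. Hence
$$(Z-F)^2\le(G\circ\Pi)^2+2\min(|G\circ\Pi|,2J)\,|H|+(2J)^{2-p}|H|^p .$$
The conjugate exponent satisfies $p'>4>3p$, so (22) gives
$$\|\min(|G|,2J)\|_{p'}\le CJ^{1-3p/p'}=CJ^{4-3p}.$$
By (24) and Hölder's inequality,
$$\mathbb E\int(Z-F)^2\le\int G^2+CJ^{4-3p}J^{-2}+CJ^{2-p}J^{-2p}\le\int G^2+CJ^{2-3p}.$$
Thus
$$\min\mathcal E\le\mathbb E\,\mathcal E(Z)\le\mathcal E(W)-\tfrac18N_{\rm cr}+CJ^{2-3p}.$$
With (21), this yields
$$N_{\rm cr}\le CJ^{2-3p}+8n^{-1/4}.\tag{26}$$

**Step 5: isolated steps.** Let $I$ be the number of isolated steps with $|\Delta W|>3J$. Such a step in direction $i$ is the only step between the endpoints of $\ell$ different pairs $(k,k+\ell e_i)$. Different steps therefore give different pairs.

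For each of these pairs, one of
$$|G(k)|,\qquad|G(k+\ell e_i)|,\qquad|F(k+\ell e_i)-F(k)|$$
exceeds $J$. By (22) and (16), $h^d\ell I\le CJ^{-3p}$. Hence
$$mI\le\frac{CJ^{-3p}}{\ell\delta}\le CJ^{2-3p}.$$
An edge with $|\Delta U|>6J$ is a step with $|\Delta W|>3J$. So this bound and (26) prove (20). ∎

## 7. Proof of Theorem 3

**(a)** We have $\|u_n-f_n\|_2\le C\omega$, so $u_n\to f$ in $L^1$. By lower semicontinuity, only the upper bound on the variation is needed.

Let $T=\{0,e_i\}$ and $t_0\ge6$. Since $|D_iu_n|(Q)=m\sum_k|\Delta_iU|$,
$$|D_iu_n|(Q)\le m\sum_{\rm flat}|\Delta_iU|+m\sum_{\rm jumps}|\Delta_iF|+\int\min(|s_{e_i}-s_0|,t_0)\,d\mu_n^T+\int_{t_0}^\infty N(t)\,dt .$$
The first two terms tend to zero by (3), (5) and (6).

In the third term, extend the integrand by $t_0$ where a coordinate is infinite. The extension is upper semicontinuous. By (R), the upper limit of this term is at most
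$$\int_Q2V\|\mu_x^T\|\,dx=\int_Q|\partial_if| .$$
Apply Proposition 7 to the last term and let $t_0\to\infty$.

**(b)** The horizontal faces of $\Gamma_n$ contribute $\int_Q\Phi(x,u_n,-e_{d+1})\,dx$. This converges to the first term of the limit.

Let $\Omega_n$ and $\Omega$ be the subgraphs of $u_n$ and $f$. The faces of $\Gamma_n$ with normal $\pm e_i$ carry the measures $(D_i1_{\Omega_n})^\pm$. By the chain rule, $D_i1_\Omega$ is the image of $\partial_if\,dx$ under $x\mapsto(x,f(x))$.

By (a), $1_{\Omega_n}-1_\Omega\to0$ in $L^1$, and
$$|D_i1_{\Omega_n}|(Q\times\mathbb R)=|D_iu_n|(Q)\to|D_i1_\Omega|(Q\times\mathbb R).$$
If signed measures converge weakly\* and their total variations converge, then their positive and negative parts converge against bounded continuous functions. This is the scalar case of Reshetnyak's theorem [AFP, Theorem 2.39], and it gives the remaining terms.

**(c)** We use only $(\ast)$ and the convergence $|D_iu_n|(Q)\to|D_if|(Q)$. For $d=1$ and $f\in BV$, that convergence is [P, Theorem 2.5(1)]. As in (b), it implies $(D_iu_n)^\pm\overset*\rightharpoonup(D_if)^\pm$.

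Let $K\subset\{x\in Q:\partial_if\ge0\}$ be compact with $|D^sf|(K)=0$. By scaling and Fubini's theorem,
$$\int_K(D_iw_{n,x})^-(B_R)\,dx\le|B_R|\,(D_iu_n)^-(K+B_{\omega R}).$$
The upper limit of the right side is at most $|B_R|(D_if)^-(K)=0$.

Thus $(D_iw_{n,x})^-(B_R)\to0$ in measure on $\{\partial_if\ge0\}$. Symmetrically, the positive parts tend to zero in measure on $\{\partial_if\le0\}$. Refine the subsequence so that these convergences hold a.e., for all $i$ and all $R\in\mathbb N$.

At such a point $x$, suppose that $w_{n_j,x}\to S=S_{\nabla f(x),\tau}$ and, say, $\partial_if(x)\ge0$. Then
$$|D_iw_{n_j,x}|=D_iw_{n_j,x}+2(D_iw_{n_j,x})^-\to D_iS=|D_iS|$$
in distributions. These measures are nonnegative, so they converge locally weakly\*. ∎

## 8. Proof of Theorem 4

The field $\kappa=\pi\nabla f/V$ is continuous near $B$. Choose an even mollifier $\rho\in C_c^\infty(\mathbb R^d)$ with support so small that
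$$\hat\rho(x):=\int\rho(y)\,e^{-\mathrm i\kappa(x)\cdot y}\,dy>0\qquad\text{for all }x\in B .$$
Near $B$, define the smooth functions
$$Z_n(x)=\int\rho(y)\exp\Big(\mathrm i\pi\,\frac{(u_n-f)(x+\omega y)}{\omega\,V(x+\omega y)}\Big)dy .$$

Suppose that, along a subsequence, $x_n\to x$ in $B$ and $w_{n,x_n}\to S_{\nabla f(x),\tau}$ in $L^1_{loc}$. The staircase takes values in $\tau+2V(x)\mathbb Z$. So the exponential in $Z_n(x_n)$ converges, boundedly and locally in measure, to $e^{\mathrm i\pi\tau/V(x)}e^{-\mathrm i\kappa(x)\cdot y}$. Testing with $\rho$ and with $-\nabla\rho$ gives
$$Z_n(x_n)\to e^{\mathrm i\pi\tau/V(x)}\hat\rho(x)\ne0,\qquad \frac{\omega\nabla Z_n(x_n)}{Z_n(x_n)}\to-\mathrm i\kappa(x).$$

Assume the theorem is false. Then every subsequence, with every convergent choice of centres in $B$, has a further subsequence of this kind. By compactness of $B$, it follows that $Z_n$ has no zeros on $B$ for large $n$, and that
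$$\omega\nabla Z_n/Z_n\to-\mathrm i\kappa\quad\text{uniformly on }B.$$
Each field $\nabla Z_n/Z_n$ is curl-free. Hence $\kappa$ is curl-free, contrary to the hypothesis.

For $f=x_1x_2$, the function $\varphi(\nabla f)$ equals $x_1+x_2$ in scheme (A) and $\max(x_1,x_2)$ in scheme (B). In both cases
$$\partial_1(\partial_2f/V)-\partial_2(\partial_1f/V)=(x_1\partial_1-x_2\partial_2)\,V^{-1}$$
is nonzero wherever $x_1\ne x_2$. So the hypothesis holds in every closed ball in $Q$. ∎
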